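\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\PT}{{\mathbb{P}_+T^*}}
\newcommand{\la}{{\lambda}}
\newcommand{\Ca}{{\mathcal{C}}}
\newcommand{\pr}{{\mathrm{pr}}}

\begin{document}

\title{An elementary proof of Polterovich's obstruction\\
to conservation of volume in contact dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

Call a diffeomorphism of a closed manifold {\it conservative} if it
preserves a measure with positive continuous density. By Moser's theorem
\cite{Mo}, such maps occur in every smooth isotopy class. Polterovich
\cite{P} discovered that some contact isotopy classes contain none.
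His proofs use Gromov's theorem on Lagrangian intersections, symplectic
shapes and symplectic homology. In this note we replace all three by one
saddle point argument for an explicit function of finitely many variables.

Let $X$ be a closed connected Riemannian manifold of dimension $n\geq 2$.
We identify its space of cooriented contact elements $M=\PT X$ with the
unit cotangent bundle $\pr:M\to X$. The Reeb flow of the contact form
$\la=p\,dq$ on $M$ is the geodesic flow. Contactomorphisms $f$ of $M$ are
allowed to reverse the coorientation. We write $I_f$ for the automorphism
$(f^*)^{-1}$ of $H^1(M,\R)$.

\begin{thm}[{\cite[Theorem 1.1]{P}}]
\label{torus1}
If $n\geq 3$, then $I_f$ has finite order for every conservative
contactomorphism $f$ of $\PT\T^n$.
\end{thm}

For the quantitative statements, put $C(f)=\max_M|f^*\la/\la|$ and
$$
r_k=\max_M\Big|\log\big|(f^k)^*\la/\la\big|\Big|
=\log\max\{C(f^k),C(f^{-k})\},\qquad
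\chi(f)=\liminf_{k\to\infty}\frac{r_k}{k}.
$$
As in \cite{P}, $f$ is {\it elliptic} if the $r_k$ are bounded and
{\it hyperbolic} if $\chi(f)>0$. Conservative maps are elliptic. Indeed,
if $f$ preserves the measure $F\,|\la\wedge(d\la)^{n-1}|$, then
$|(f^k)^*\la/\la|^n=F/(F\circ f^k)$, so that
$nr_k\leq\log(\max F/\min F)$.

For a linear automorphism $A$, let $s(A)$ be the largest value of
$\big|\log|\mu|\big|$ on its complex eigenvalues $\mu$
(and $s(A)=0$ on the zero space).

\begin{thm}[{\cite[Theorem 1.3]{P}}]
\label{torus2}
Every contactomorphism $f$ of $\PT\T^n$, $n\geq2$, satisfies
$\chi(f)\geq s(I_f)$. In particular, $f$ is hyperbolic if $s(I_f)>0$.
\end{thm}

Now let $X$ be arbitrary. Say that $f$ {\it descends} if $f_*$ maps the
kernel of the surjection $\pi_1(M)\to\pi_1(X)$ onto itself. Such an $f$
induces an automorphism of $\pi_1(X)$, defined up to conjugation. Hence it
induces an automorphism $A$ of $H_1(X,\R)$ and a permutation $J$ of the set
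$\Ca$ of free homotopy classes of loops in $X$, with
$[\pr\circ f\circ c]=J[\pr\circ c]$ for every loop $c$ in $M$.
Choose finitely many generators of $\pi_1(X)$, let $\ell(\gamma)$ be the
length of a shortest word in the conjugacy class $\gamma\in\Ca$, and set
$$
\bar s(J)=\sup_{\gamma\in\Ca}\,\limsup_{k\to\infty}
\frac1k\log\ell(J^k\gamma).
$$

\begin{thm}
\label{general}
Let $f$ be a contactomorphism of $\PT X$ which descends. Then
$\chi(f)\geq s(A)$ and $\chi(f)\geq\bar s(J)$. If $f$ is elliptic, then
$A$ has finite order.
\end{thm}

If $f$ is isotopic to the canonical lift of a diffeomorphism of $X$, then
$f$ descends, and $A$ and $J$ are the maps induced by that diffeomorphism.
So Theorem \ref{general} contains Theorem 1.4 and Corollary 1.5 of
\cite{P} (which are vacuous for $X=S^1$). For $n\geq3$ the fibers of $M$
are simply connected, so {\it every} contactomorphism descends and $I_f$
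is the inverse transpose of $A$. Thus Theorem \ref{general} also contains
Theorems \ref{torus1} and \ref{torus2} for $n\geq 3$.

All these results, including those for the 2-torus, will follow from one
fact.

\begin{prop}
\label{chord}
Let $a:M\to(0,C]$ be smooth, and let $\gamma$ be a path of length $L$ in
$X$. Then the Reeb flow of $a\la$ has an orbit segment of duration
$T\in[0,CL]$ whose projection to $X$ is homotopic to $\gamma$ with fixed
endpoints.
\end{prop}

We deduce the theorems in \S2 by applying this to the form $\pm f^*\la$.
In \S3 we prove the proposition from scratch. The only topological input
there is the homotopy invariance of intersection numbers modulo 2.

Chord estimates of this kind are not new. They are obtained from the Floer
homology of cotangent fibers \cite{AS}; see Macarini and Schlenk \cite{MS}
and, closest to our statement, Bramham and de Pooter \cite[\S4]{BP}.
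Entov and Polterovich \cite[Remark 1.14]{EnP} derive a bound of the same
form from Lagrangian rigidity. The discrete action in \S3 belongs to the
method of broken geodesics of Chaperon \cite{Ch} and Laudenbach and Sikorav
\cite{LS}; see also \cite{Go,RS}. The deformation argument is that of
Rabinowitz's saddle point theorem \cite{Ra}, and Hofer and Viterbo
\cite{HV} used an infinite-dimensional minimax for the action in cotangent
bundles. None of these results is assumed here. What we add is the
reduction in \S2 and the short direct proof in \S3.

\section{Reeb chords and lengths of loops}

Fix a Riemannian metric on $M$ for which $\pr$ does not increase lengths.

\begin{cor}
\label{loop}
For every contactomorphism $f$ of $M$ there is a constant $D(f)$ with the
following property. Every loop of length $L$ in $X$ is homotopic to the
projection of a loop $c$ in $M$ such that $f\circ c$ consists of
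\begin{itemize}
\item an orbit segment of the geodesic flow of duration at most $C(f)L$,
traversed forwards or backwards, and
\item a path of length at most $D(f)$.
\end{itemize}
\end{cor}

\begin{proof}
Write $f^*\la=\pm a\la$ with $0<a\leq C(f)$. Then $f$ carries the Reeb
flow of $a\la$ to the geodesic flow or to its reverse. The segment given by
Proposition \ref{chord} has both ends in one fiber of $M$. This fiber is a
sphere of positive dimension, so we can close up the segment by an arc of a
great circle in it. By compactness, the $f$-images of all such arcs have
bounded length.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{general}:}
Let $l(\gamma)$ be the least Riemannian length of a loop in the class
$\gamma\in\Ca$. Projecting $f\circ c$ to $X$ gives
\begin{equation}
\label{length}
l(J\gamma)\leq C(f)\,l(\gamma)+D(f).
\end{equation}

Choose a norm on $H_1(X,\R)$ with $\|[\gamma]\|\leq l(\gamma)$ for all
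$\gamma$. This is possible since the integral of a closed 1-form over a
loop is at most a constant times its length. Apply \eqref{length} to the
$j$-fold iterate of $\gamma$, divide by $j$ and let $j\to\infty$. We get
$\|A[\gamma]\|\leq C(f)\,l(\gamma)$. Letting $[\gamma]$ run through a
basis, we find $\|A\|\leq\kappa\,C(f)$ with $\kappa$ independent of $f$.
The powers of $f$ descend too, so
\begin{equation}
\label{powers}
\|A^{\pm k}\|\leq\kappa\,e^{r_k}\qquad(k\in\N).
\end{equation}
A norm dominates the eigenvalues, so $k\,s(A)\leq r_k+\log\kappa$ and
$\chi(f)\geq s(A)$. If $f$ is elliptic, then in an integral basis the
powers of $A$ form a bounded set of integer matrices. Two of them coincide,
and $A$ has finite order.

Finally, fix $m\in\N$ and iterate inequality \eqref{length} for $f^m$:
$$
l(J^{mj+i}\gamma)\leq e^{jr_m}\big(l(J^i\gamma)+jD(f^m)\big)
\qquad(j\in\N,\ 0\leq i<m).
$$
By the \v Svarc--Milnor comparison of word length and Riemannian length
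\cite{Mi}, $\ell\leq\text{const}\cdot(l+1)$ on $\Ca$. Hence
$\bar s(J)\leq r_m/m$ for every $m$, and $\bar s(J)\leq\chi(f)$.
\qed

\medskip
This proves Theorems \ref{torus1} and \ref{torus2} for $n\geq3$.
A contactomorphism of $\PT\T^2$ need not descend, so that case needs one
more step. Use the flat metric, and write $M=\T^2\times\R/\Z$ with
coordinates $(q,\theta)$, so that
$$
\la=\langle\nu(\theta),dq\rangle,\qquad
\nu(\theta)=(\cos2\pi\theta,\sin2\pi\theta).
$$
Let $V\subset H^1(M,\R)$ be the line spanned by $[d\theta]$.

\begin{thm}
\label{torus3}
Every contactomorphism $f$ of $\PT\T^2$ satisfies $I_f(V)=V$. If $f$ is
elliptic, in particular if it is conservative, then $I_f$ induces an
automorphism of finite order on $H^1(M,\R)/V$.
\end{thm}

The conservative case is \cite[Theorem 2.2]{P}. The first assertion is a
theorem of Eliashberg and Polterovich \cite{ElP}, which is quoted in
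\cite{P}. We obtain it along the way.

\medskip
\noindent
{\bf Proof of Theorem \ref{torus3}, and of Theorem \ref{torus2} for $n=2$:}
The annihilator of $V$ in $H_1(M,\R)=\R^2\oplus\R$ is $P=\R^2\oplus0$.
Write $f_*^{-1}(v,0)=(Bv,b(v))$, where $B$ is an integer $2\times2$ matrix
and $b$ is an integer linear form. We claim that
\begin{equation}
\label{block}
|v|\leq C(f)\,|Bv|\qquad(v\in\R^2).
\end{equation}
Let $m\in\Z^2$ and $j\in\N$. Corollary \ref{loop}, applied to a straight
loop in the class $jm$, gives a loop $c_j$. The geodesic flow keeps
$\theta$ constant, so $f_*[c_j]=(v_j,0)+O(1)$ with $|v_j|\leq C(f)\,j|m|$.
Therefore $jm=\pr_*[c_j]=Bv_j+O(1)$. A limit point $v$ of $v_j/j$ satisfies
$Bv=m$ and $|v|\leq C(f)|m|$. Thus $B$ is invertible, and \eqref{block}
follows because rational directions are dense.

Next we use the shears that appear in \cite[\S2]{P}. Let $\nu^\perp$ be
$\nu$ turned through a right angle, and for $w\in\Z^2$ put
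$$
\sigma_w(q,\theta)=\Big(q+\int_0^\theta
2\langle w,\nu^\perp(t)\rangle\,\nu^\perp(t)\,dt,\ \theta\Big).
$$
The integral over a period equals $w$. So $\sigma_w$ is a diffeomorphism
of $M$ which acts on homology by $(v,t)\mapsto(v+tw,t)$. It preserves
$\la$, since the integrand is orthogonal to $\nu$. Hence
$C(f\sigma_w^{-1})=C(f)$, and \eqref{block} for $f\sigma_w^{-1}$ reads
$$
|v|\leq C(f)\,|Bv+b(v)w|\qquad(v\in\R^2,\ w\in\Z^2).
$$
Suppose that $b\neq0$. Choose $v_0\in\R^2$ with $b(v_0)=1$ and a nonzero
$u\in\Z^2$ with $b(u)=0$. Taking $v=v_0+ju$ and $w=-jBu$ gives
$|v_0+ju|\leq C(f)|Bv_0|$ for all $j\in\N$, which is absurd.

So $b=0$. This means that $f_*P=P$, or equivalently $I_f(V)=V$. Now
\eqref{block} says that $A=f_*|_P$ has norm at most $C(f)$. Applying this
to the powers of $f$ gives \eqref{powers} with $\kappa=1$. As before,
$\chi(f)\geq s(A)$, and $A$ has finite order if $f$ is elliptic. It remains
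to note that $I_f$ acts on $H^1(M,\R)/V=P^*$ as the inverse transpose of
$A$, and on $V$ as $\pm1$. In particular $s(I_f)=s(A)$.
\qed

\section{Using a discrete action}

In this section we prove Proposition \ref{chord}. After rescaling $a$ we
may assume that $C=1$. Lift everything to the universal cover $N$ of $X$,
and let $x,y$ be the endpoints of a lift of $\gamma$. If $x=y$, take $T=0$.
Otherwise we may assume that $L=\text{dist}(x,y)>0$.

On $T^*N$ put
$$
H(p,q)=\frac{|p|}{a(p/|p|,q)},\qquad K=\frac{H^2}{2},
$$
with $H=0$ on the zero section. The function $K$ is smooth for $p\neq0$ and
homogeneous of degree 2 in $p$, so it is $C^1$ with locally Lipschitz
differential. Identify covectors with vectors. Let $K_p$ be the gradient of
$K$ along the fiber, and $K_q$ its gradient in $q$ when $p$ moves by
parallel transport. By homogeneity and compactness of $X$,
\begin{equation}
\label{hom}
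\langle p,K_p\rangle=2K\geq|p|^2,\qquad K_p=O(|p|),\qquad K_q=O(|p|^2).
\end{equation}
Throughout this section, the constants in $O(\cdot)$ depend only on the
metric, $a$ and $L$. Hamilton's equations for $K$ are
\begin{equation}
\label{ham}
\dot q=K_p,\qquad\nabla_tp=-K_q,
\end{equation}
as one sees at the center of normal coordinates.

It suffices to find a solution of \eqref{ham} on $[0,1]$ with
\begin{equation}
\label{goal}
q(0)=x,\qquad q(1)=y,\qquad K\leq L^2/2.
\end{equation}
Indeed, $H$ is a constant $T\leq L$ on such a solution, and $T>0$ since
$x\neq y$. Radial projection identifies $(\{H=1\},p\,dq)$ with the unit
cotangent bundle equipped with $a\la$. By homogeneity it takes the
Hamiltonian field of $H$, on any positive level, to the Reeb field of
$a\la$. Since $dK=H\,dH$, our solution projects to a Reeb segment of
duration $T$ from the fiber over $x$ to the fiber over $y$.

\medskip
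\noindent
{\bf 3.1. The action.}
Fix a small $\rho>0$, depending only on the metric and less than its
injectivity radius. Let $k$ be a large integer and $h=1/k$. Consider the
space $E$ of sequences $z_i=(p_i,q_i)\in T^*N$, $0\leq i<k$, such that
$$
q_0=x,\qquad\text{dist}(q_i,q_{i+1})<\rho\quad(0\leq i<k),
\qquad\text{where }q_k=y.
$$
It is a vector bundle over an open set $Q\subset N^{k-1}$, with fiber
variable $p=(p_i)$ and fiber norm $\|p\|^2=\sum|p_i|^2$. Put
$v_i=\exp_{q_i}^{-1}(q_{i+1})$ and define $S:E\to\R$ by
$$
S=\sum_{i=0}^{k-1}\big(\langle p_i,v_i\rangle-hK(z_i)\big).
$$
The gradient of $S$ along the fibers is $S_p=(v_i-hK_p(z_i))_i$.
By \eqref{hom},
\begin{equation}
\label{euler}
S-\langle p,S_p\rangle=h\sum K(z_i)\geq h\|p\|^2/2.
\end{equation}

For large $k$ the set
$$
Z=\{S\leq L^2/2,\ \|S_p\|\leq\sqrt h\}\subset E
$$
is compact. To see this, put $u=\sqrt h\,\|p\|$. On $Z$, formula
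\eqref{euler} gives $u^2\leq L^2+2u$, so $u\leq L+2$. It follows that
$|v_i|\leq\sqrt h+O(h|p_i|)=O(\sqrt h)$. So for large $k$ the closed set
$Z$ lies in $\{u\leq L+2,\ \max|v_i|\leq\rho/2\}$, which is compact because
$N$ is complete.

\medskip
\noindent
{\bf 3.2. A critical point.}
We claim that for large $k$ the function $S$ has a critical point with
$S\leq L^2/2$. Suppose it has none. Choose a Riemannian metric on $E$ and a
smooth compactly supported function $\beta\geq0$ on $E$ which equals 1 on
$Z$. Consider the locally Lipschitz vector field $W=S_p+\beta\nabla S$.
There is $\epsilon>0$ such that
$$
dS(W)=\|S_p\|^2+\beta|\nabla S|^2\geq\epsilon
\qquad\text{on }\{S\leq L^2/2\}.
$$
Indeed, outside $Z$ the first term exceeds $h$, and on the compact set $Z$
the second term is positive.

The field $W$ is complete. It is vertical outside the support of $\beta$,
so every trajectory stays over a compact subset of $Q$. Over such a subset
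$S_p$ grows at most linearly in $p$, so $\|p\|$ cannot blow up in finite
time.

Cut a shortest geodesic from $x$ to $y$ into $k$ equal parts. This gives a
point of $Q$ with all $|v_i|=hL$. On the fiber over this point,
$$
S\leq h\sum\big(L|p_i|-|p_i|^2/2\big)\leq L^2/2.
$$
Let $\Delta$ be a ball about the origin of this fiber, so large that $S<0$
on $\partial\Delta$. It has dimension complementary to the zero section of
$E$, and meets it transversally in one point. Move $\Delta$ by the flow of
$-W$. Since $S$ decreases along the flow and vanishes on the zero section,
$\partial\Delta$ never meets the zero section. So the intersection number
of $\Delta$ with the zero section remains $1$ modulo 2. But after a time
greater than $L^2/(2\epsilon)$ the whole ball lies in $\{S<0\}$, and misses
the zero section. This contradiction proves the claim.

\medskip
\noindent
{\bf 3.3. Passing to the limit.}
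At the critical point just found $S_p=0$. Together with \eqref{euler} this
gives
\begin{equation}
\label{crit1}
v_i=hK_p(z_i),\qquad h\sum|p_i|^2\leq2h\sum K(z_i)\leq L^2.
\end{equation}

To differentiate $S$ in $q_i$, let the endpoints of a geodesic
$t\mapsto\exp_q(tv)$, $0\leq t\leq1$, $|v|<\rho$, move with velocities
$\xi$ and $\eta$. The covariant derivative of $v$ is then $Y'(0)$, where
$Y$ is the Jacobi field with $Y(0)=\xi$ and $Y(1)=\eta$. In a parallel
frame $Y''=O(|v|^2|Y|)$. As $\rho$ is small, this yields
$\max|Y|\leq2(|\xi|+|\eta|)$ and then
$$
Y'(0)=\eta-\xi+O\big(|v|^2(|\xi|+|\eta|)\big).
$$
Now move $q_i$, $0<i<k$, keeping $p_i$ parallel. Only $v_{i-1}$, $v_i$ and
$K(z_i)$ are affected, and the vanishing of $dS$ gives
\begin{equation}
\label{crit2}
p_i-\tau p_{i-1}=-hK_q(z_i)
+O\big(|p_{i-1}||v_{i-1}|^2+|p_i||v_i|^2\big),
\end{equation}
where $\tau$ is parallel transport along the short geodesic from $q_{i-1}$
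to $q_i$.

By \eqref{hom} and \eqref{crit1}, $|v_i|^2\leq\rho|v_i|=O(h|p_i|)$. So the
right side of \eqref{crit2} is $O(h|p_{i-1}|^2+h|p_i|^2)$. Summing over $i$
and using \eqref{crit1}, we get
$\sum\big||p_i|-|p_{i-1}|\big|=O(1)$. Also $\min|p_i|\leq L$ by
\eqref{crit1}. Hence $p_i=O(1)$ for all $i$. Consequently $v_i=O(h)$, and
the error term in \eqref{crit2} is $O(h^2)$.

Thus \eqref{crit1} and \eqref{crit2} form an Euler scheme for \eqref{ham},
and we finish as in Peano's existence theorem. Define a curve $z(t)$ by
$z(ih)=z_i$, letting $q(t)$ be geodesic and $p(t)$ affine in a parallel
frame between these times. Keep it constant on $[1-h,1]$. As $k\to\infty$,
these curves stay in a fixed compact set, are uniformly Lipschitz, and
satisfy \eqref{ham} up to $O(h)$ almost everywhere on $[0,1-h]$. By the
Arzel\`a--Ascoli theorem a subsequence converges uniformly. Writing
\eqref{ham} in integral form in local coordinates, we see that the limit is
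a solution. It has $q(0)=x$ and $q(1)=y$, and its constant energy is
$$
\int_0^1K\,dt=\lim h\sum K(z_i)\leq L^2/2.
$$
This is \eqref{goal}, and Proposition \ref{chord} is proved.
\qed

\section{Discussion}

The arguments of \cite{P} attach invariants to Lagrangian submanifolds or
domains in $T^*X$ and follow them under the symplectic lift of $f$. For
general $X$ the lift has to be extended across the zero section, and this
is where the isotopy hypothesis enters. Here the only property of $f$ that
is used is that it conjugates two Reeb flows. We therefore need just one
orbit segment and an upper bound on its duration. There is no invariant to
construct and no isotopy hypothesis.

In \cite[\S5]{P} it is suggested that the bound $\chi(f)\geq\bar s(J)$
should hold without that hypothesis, and that contact homology might prove
it. Theorem \ref{general} gives this bound whenever $f$ descends. This
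covers all contactomorphisms when $\dim X\geq3$. It also covers all of them
when $X$ is an oriented surface of genus at least 2, since then the kernel
of $\pi_1(M)\to\pi_1(X)$ is the center of $\pi_1(M)$. Our argument sees
only the fundamental group, so it does not address Question 5.2 of
\cite{P} on simply connected manifolds.

\end{document}
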